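\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\emph{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}{\varepsilon}
\newcommand{\te}{\widetilde{\varepsilon}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[2D mass-critical ZK equation]{Global existence at the threshold mass below the energy space for the 2D cubic Zakharov-Kuznetsov equation}
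\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the 2D cubic Zakharov-Kuznetsov equation has no finite time minimal mass blow-up solution in $H^{\sigma}$, for all $\sigma\le 1$ close enough to $1$. This was known only for $\sigma=1$, and it is false for $\sigma=7/9$. Solutions with at most the mass of the ground state obey a uniform polynomial bound, and solutions with a small mass excess $\alpha$ live for a time at least a negative power of $\alpha$. In $H^{1}$, we also show that $\liminf_{t\to\pm\infty}\|\nabla\phi(t)\|_{L^{2}}^{2}$ is at most a universal multiple of the energy, for every solution of at most the threshold mass other than the solitons. Unlike the earlier work, the proof uses no numerically verified spectral property.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main results}
We study real-valued solutions of the 2D cubic Zakharov-Kuznetsov equation
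\begin{equation}\label{ZK}
\partial_t\phi+\partial_{x_1}(\Delta\phi+\phi^3)=0,\qquad (t,x)\in\R\times\R^2,
\end{equation}
whose mass is at most that of the ground state, or barely larger. The Cauchy problem is locally well-posed in $H^\sigma(\R^2)$ for $\sigma\ge\frac14$ (see \cite{Kin,LP}). The flow preserves the mass and, in $H^1$, the energy:
\[
M(\phi)=\int\phi^2,\qquad E(\phi)=\int\Big(\frac12|\nabla\phi|^2-\frac14\phi^4\Big).
\]
Besides translations and the change of sign, \eqref{ZK} is invariant under the mass-preserving scaling $\phi\mapsto\lambda\phi(\lambda^3t,\lambda x)$ and the time reversal $\phi\mapsto\phi(-t,-x_1,x_2)$.

Let $Q\in H^1(\R^2)$ be the positive radial solution of $-\Delta Q+Q-Q^3=0$. The \emph{solitons} are the solutions with data in
\[
\Sigma=\left\{\pm\lambda^{-1}Q(\lambda^{-1}(\cdot-x_0)):\ \lambda>0,\ x_0\in\R^2\right\}.
\]
Weinstein's inequality \cite{W83} reads $2E(\phi)\ge(1-M(\phi)/M(Q))\|\nabla\phi\|_{L^2}^2$. It gives global existence in $H^1$ when $M(\phi)<M(Q)$, with a bound which degenerates at the threshold $M(\phi)=M(Q)$.

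Two results are known at the threshold. Chen-Lan-Yuan \cite{CLYmin} proved that no $H^1$ solution satisfies $\|\nabla\phi(t)\|_{L^2}\to\infty$ as $t\uparrow T$, for $T$ finite or infinite. Lan-Yuan \cite{LY} then constructed a solution in $H^{7/9}$ which does blow up in finite time. Our first result is an a priori estimate which holds across the threshold and below the energy space.

\begin{theorem}\label{thm1}
There exist $\sigma_0\in(0,1)$ and $K>1$ with the following property. Let $\sigma\in[\sigma_0,1]$, $\phi_0\in H^\sigma(\R^2)$, $T>0$ and $\Gamma=\|\phi_0\|_{\dot H^\sigma}^{3/\sigma}$. If
\[
M(\phi_0)\le M(Q)+(K+\Gamma T)^{-K},
\]
then the solution of \eqref{ZK} with $\phi(0)=\phi_0$ exists on $[-T,T]$ and
\begin{equation}\label{poly}
\sup_{|t|\le T}\|\phi(t)\|_{\dot H^\sigma}\le(K+\Gamma T)^K\|\phi_0\|_{\dot H^\sigma}.
\end{equation}
In particular:
\begin{enumerate}
\item If $M(\phi_0)\le M(Q)$, the solution is global and \eqref{poly} holds for every $T$.
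\item If $M(\phi_0)=M(Q)+\alpha$ with $0<\alpha\le(2K)^{-K}$, the solution exists for $|t|\le\frac12\Gamma^{-1}\alpha^{-1/K}$.
\end{enumerate}
\end{theorem}

Our second result replaces the absence of infinite time blow-up by a universal bound.

\begin{theorem}\label{thm2}
There exists $C_*>0$ such that every $H^1$ solution of \eqref{ZK} with $M(\phi)\le M(Q)$ is either a soliton or satisfies
\[
\liminf_{t\to\pm\infty}\|\nabla\phi(t)\|_{L^2}^2\le C_*E(\phi).
\]
\end{theorem}

The theorem of \cite{CLYmin} follows from Theorem \ref{thm1} with $\sigma=1$ and Theorem \ref{thm2}.

\begin{remark}\label{rem:sharp}
A power of $T$ is needed in \eqref{poly}. For $\sigma=1$, the factor $(K+\Gamma T)^K$ cannot be replaced by $C(1+\Gamma T)^\kappa$ with $\kappa<\frac16$, even among data with $M(\phi_0)<M(Q)$. This is proved in Section \ref{SS:end}.
\end{remark}

\begin{remark}
Two questions remain open. First, $\sigma_0$ is not explicit. It is larger than $\frac79$ by \cite{LY}, where the optimal index is predicted to be about $0.83$; we do not reach that value. Second, \cite{CLYmin} leaves aside global threshold solutions which are unbounded along a sequence of times. Theorem \ref{thm1} limits such growth to a polynomial rate, but does not exclude it.
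\end{remark}

\subsection{Previous results}
Minimal mass blow-up solutions exist in $H^1$ for the mass-critical NLS equation, where Merle \cite{Merle} classified them, and for the mass-critical gKdV equation, by Martel-Merle-Rapha\"el \cite{MMR}. They do not exist for the 2D Zakharov system (Glangetas-Merle \cite{GM}), nor for gKdV under a decay assumption on the right (Martel-Merle \cite{MMduke}). For gKdV, Dodson-Gavrus \cite{DG} showed that solutions below the threshold must leave a neighborhood of the solitons. Theorem \ref{thm2} is a statement of a similar kind.

For \eqref{ZK} with $M(\phi)<M(Q)$, Bhattacharya-Farah-Roudenko \cite{BFR} obtained global existence in $H^\sigma$ for $\sigma>\frac34$ by the $I$-method; see also \cite{NK} for a recent refinement of that method. Blow-up slightly above the threshold was established by Farah-Holmer-Roudenko-Yang \cite{FHRY}. It was described by Chen-Lan-Yuan \cite{CLY} and Bozgan-Ghoul-Masmoudi-Yang \cite{BGMY}, and further rates were constructed by Bozgan \cite{Boz}.

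These blow-up results, and the nonexistence theorem of \cite{CLYmin}, rest on the coercivity of a virial operator. That property has been verified only with the help of a computer (see \cite{BGMY,FHRY,HR}). We do not use it. Our only spectral input is the classical coercivity \eqref{coer} of the linearized energy.

\subsection{Strategy of the proof}
Write a concentrated solution as $Q+\e$ in the variables rescaled by $\lambda(t)$, and let $m=\|\e\|_{L^2}^2+|M(Q)-M(\phi)|$. The conservation laws give $m\lesssim\lambda^2E$. The main step is a Harnack-type inequality, Proposition \ref{harnack}: as long as the solution stays concentrated,
\[
\inf m\ge(\sup m)^{B_*}.
\]
Thus a solution which reaches a very small scale was very close to $\Sigma$ during the whole concentration, and its scale can only have changed very slowly. In \cite{CLYmin}, the contradiction comes from the approximate conservation of $b/\lambda^\theta$, where $|b|\sim m$ and $\theta<2$. We replace this law by two inequalities.

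The first one says that $\lambda_s/\lambda\gtrsim m$ on average in the rescaled time $s$. It comes from the sum of three functionals. Two are classical: the linear functional of Martel-Merle \cite{MMgafa} (see \cite{FHR} for \eqref{ZK}) and $\int y_1\e^2$. Virial identities of these two types are also used for gKdV in \cite{DG}. The third is the generator of the dilations in $y_2$, a quantity familiar from the virial identities for the KP equations \cite{Saut}. In the derivative of the sum, the quadratic terms add up to the linearized energy, so no virial operator has to be studied.

The second one uses the conservation of $\int\phi\,\dd x_1$, which controls the scale in \cite{FHRY}. When $\lambda$ doubles, the contribution of the soliton to this function of $x_2$ changes. The soliton must therefore leave behind a wave with a nontrivial $x_2$-derivative, and we show that this wave removes a fixed fraction of the energy near the soliton. This step has no analogue for gKdV.

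To treat rough solutions, and waves of high frequency arriving from the right, we apply the energy to a smoothed solution, in the spirit of \cite{Bou,CKSTT}.

\subsection{Notation and conventions}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2$, and $\partial_1,\partial_2$ for the space derivatives. The letters $c,C$ and the constants implied in $\lesssim$, $\sim$ and $O$ are universal. Set
\[
\Lambda=1+y\cdot\nabla,\qquad\Lambda_2=\tfrac12+y_2\partial_2,\qquad\cL=-\Delta+1-3Q^2.
\]
The operators $\Lambda$ and $\Lambda_2$ are skew-symmetric. The function $Q$ and its derivatives are $O(e^{-|y|})$, and we have $E(Q)=0$, $\cL\Lambda Q=-2Q$ and $\cL\nabla Q=0$. Let
\[
G(y_2)=\int_\R Q\,\dd y_1,\qquad F(y_2)=\int_\R\Lambda Q\,\dd y_1=y_2G'(y_2).
\]
By the results of Weinstein and Kwong \cite{Kwong,W85} (see \cite[Proposition 2.1]{CLY}), for $f\in H^1$,
\begin{equation}\label{coer}
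(\cL f,f)\ge c\|f\|_{H^1}^2-C\,\Pi(f),\qquad\Pi(f):=(f,Q^3)^2+|(f,\nabla Q)|^2.
\end{equation}
For $R$ large, let $\Omega=\{|y|\le R/2\}$. Applying \eqref{coer} to $f$ times a cut-off at scale $R$, supported in $\Omega$, we obtain, with $0<c<1$,
\begin{equation}\label{coerloc}
\int_\Omega(|\nabla f|^2+f^2)-3\int Q^2f^2\ge c\int_\Omega f^2-CR^{-2}\|f\|^2-C\,\Pi(f).
\end{equation}

Fix an even function $\eta\in C_c^\infty((-\frac12,\frac12))$ with $\eta\ge0$ and $\int\eta=1$. We denote by $P_N$ the convolution with $N^2\eta(Nx_1)\eta(Nx_2)$. Finally, $U(t)=e^{-t\partial_1\Delta}$ and $\sigma_1=\frac{19}{20}$.

\section{Preliminaries}
\subsection{The Cauchy problem}
\begin{lemma}\label{local}
Let $L,T,N\ge1$.
\begin{enumerate}
\item Let $\sigma\ge\sigma_1$. For data in $H^\sigma$ with $\|\phi_0\|_{H^{\sigma_1}}\le L$, the solution exists in $H^\sigma$ for $|t|\le cL^{-4}$, and the flow is Lipschitz on bounded subsets of $H^\sigma$.
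\item Let $\phi$ be a solution with $\|\phi(t)\|_{H^{\sigma_1}}\le L$ on an interval $I$ of length at most $T$. Set $v=P_N\phi$ and $g=P_N(\phi^3)-v^3$, so that $\partial_tv+\partial_1(\Delta v+v^3+g)=0$. Then, for $t_0,t\in I$,
\begin{gather}
\|\phi(t)-U(t-t_0)\phi(t_0)\|_{H^1}\lesssim TL^7,\label{smooth}\\
\int_I\int|\partial_1g|\left(|\Delta v|+|\nabla v|+|v|^3\right)\dd x\,\dd t\lesssim N^{-1/20}TL^{10}.\label{almost}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
We work on a time interval $[t_0,t_0+\tau]$ with $\tau\le1$, and abbreviate $L^p_{x_1}L^q_{x_2,t}$ to $L^pL^q$. We use the smoothing and maximal estimates of Faminskii \cite{Fam} (see also \cite{LP}):
\[
\|\nabla U(t)f\|_{L^\infty L^2}\lesssim\|f\|,\qquad\|U(t)f\|_{L^2L^\infty}\lesssim\|f\|_{H^{4/5}}.
\]
The first follows from Plancherel's theorem, since $\partial_{\xi_1}(\xi_1|\xi|^2)\ge|\xi|^2$. The second holds for every Sobolev index above $\frac34$.

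Let $\|\phi\|_{X^\sigma}=\|\phi(t_0)\|_{H^\sigma}+\|(\partial_t+\partial_1\Delta)\phi\|_{L^1_tH^\sigma}$, and let $\phi_k$, for dyadic $k\ge1$, be the inhomogeneous Littlewood-Paley pieces of $\phi$. By Duhamel's formula and the inequalities of Minkowski and Bernstein,
\begin{equation}\label{dyadic}
\begin{gathered}
\big\|k^{1+\sigma}\|\phi_k\|_{L^\infty L^2}\big\|_{\ell^2_k}\lesssim\|\phi\|_{X^\sigma},\\
k^{3/20}\|\phi_k\|_{L^2L^\infty}+k^{-1/20}\|\phi_k\|_{L^\infty L^\infty}\lesssim\|\phi\|_{X^{\sigma_1}}.
\end{gathered}
\end{equation}
In particular, $\|\phi_k\|_{L^4L^\infty}\lesssim k^{-1/20}\|\phi\|_{X^{\sigma_1}}$. Each contribution to $(\phi^3)_k$ has a factor of frequency $\gtrsim k$. Placing it in $L^\infty L^2$ and the other two in $L^4L^\infty$ gives
\[
\|\partial_1(\phi^3)\|_{L^1_tH^\sigma}\lesssim\tau^{1/2}\|\phi\|_{X^\sigma}\|\phi\|_{X^{\sigma_1}}^2,
\]
together with the corresponding trilinear bound. The contraction principle yields (i), with $\|\phi\|_{X^{\sigma_1}}\lesssim L$ for $\tau=cL^{-4}$.

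For (ii), cut $I$ into $O(TL^4)$ such intervals. On each of them, placing the other two factors in $L^2L^\infty$ gives $\|(\phi^3)_k\|_{L^1L^2}\lesssim k^{-1-\sigma_1}L^3$. By the dual of the smoothing estimate, the Duhamel term is $O(L^3)$ in $H^1$. Summing over the intervals proves \eqref{smooth}.

At frequency $k$, in any of these norms, $1-P_N$ is bounded by $C\min(1,k/N)$ and $P_N$ by $C\min(1,N/k)$. Hence \eqref{dyadic} and the identity
\[
\partial_1g=(P_N-1)\partial_1(\phi^3)+3\phi^2\partial_1(\phi-v)+3(\phi^2-v^2)\partial_1v
\]
give $\|\partial_1g\|_{L^1L^2}\lesssim N^{-3/20}L^3$. They also give $\|\Delta v\|_{L^\infty L^2}+\|v\|_{L^\infty L^\infty}\lesssim N^{1/20}L$ and $\|v\|_{L^\infty L^2}+\|\nabla v\|_{L^\infty L^2}\lesssim L$. Each interval thus contributes $O(N^{-1/20}L^6)$ to \eqref{almost}.
\end{proof}

\subsection{Geometrical decomposition of the flow}
The next lemma is the usual application of the implicit function theorem, as in \cite{FHR,FHRY}. The Jacobian matrix is diagonal, with entries $(\Lambda Q,Q^3)=\frac12\int Q^4$ and $\|\partial_jQ\|^2$.

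\begin{lemma}[Modulation]\label{modul}
There exists $\kappa_0>0$ such that the following holds. Let $\phi$ be an $H^1$ solution whose $L^2$ distance to $\Sigma$ is less than $\kappa_0$ on an interval $I$. After possibly changing $\phi$ to $-\phi$, there are $C^1$ functions $\lambda(t)>0$ and $x(t)\in\R^2$ on $I$ such that
\begin{equation}\label{decomp}
w(t,y):=\lambda(t)\phi(t,\lambda(t)y+x(t))=Q(y)+\e(t,y),\qquad\Pi(\e(t))=0.
\end{equation}
If $\|\bar\lambda\phi(t,\bar\lambda\,\cdot+\bar x)-Q\|_{H^\sigma}\le\kappa<\kappa_0$ for some $\bar\lambda$, $\bar x$ and $\sigma\in[0,1]$, then $|\lambda(t)/\bar\lambda-1|+\|\e(t)\|_{H^\sigma}\lesssim\kappa$.
\end{lemma}

\begin{lemma}[Variational property]\label{varia}
Let $v\in H^1\setminus\{0\}$ and $\ell=\|\nabla v\|^{-1}$. Assume that $\ell^2E(v)\le\beta$ and $M(v)\le M(Q)+\beta$, with $\beta\ge0$ small enough. Then there are a sign, $\bar\lambda\sim\ell$ and $\bar x\in\R^2$ such that
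\[
\|\pm\bar\lambda v(\bar\lambda\,\cdot+\bar x)-Q\|_{H^1}^2+|M(v)-M(Q)|\lesssim\beta.
\]
\end{lemma}

\begin{proof}
By the variational characterization of $Q$ (see \cite[Lemma 2.3]{CLYmin}), the parameters can be chosen so that $\bar\e=\pm\bar\lambda v(\bar\lambda\,\cdot+\bar x)-Q$ is as small as we wish in $H^1$, provided $\beta$ is small. In particular $\bar\lambda\sim\ell$. As in Lemma \ref{modul}, we may arrange that $\Pi(\bar\e)=0$. By \eqref{coer},
\[
2\bar\lambda^2E(v)+M(v)-M(Q)=(\cL\bar\e,\bar\e)+O(\|\bar\e\|_{H^1}^3)\ge c\|\bar\e\|_{H^1}^2.
\]
This bounds both $\|\bar\e\|_{H^1}^2$ and $M(Q)-M(v)$ by $C\beta$.
\end{proof}

Given \eqref{decomp}, we use the time $s$ defined by $\dd s=\lambda^{-3}\dd t$, and we set
\[
a=\frac{\lambda_s}{\lambda},\qquad p=\frac{x_s}{\lambda}-(1,0),\qquad\mu=M(Q)-M(\phi),\qquad m=\|\e\|^2+|\mu|.
\]
The equation and the conservation of mass become
\begin{gather}
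\e_s=\partial_1(\cL\e-3Q\e^2-\e^3)+a\Lambda(Q+\e)+p\cdot\nabla(Q+\e),\label{eqe}\\
-2(\e,Q)=\|\e\|^2+\mu.\label{mass}
\end{gather}

\begin{definition}
An interval $I$ is \emph{admissible} for an $H^1$ solution $\phi$ if \eqref{decomp} holds on $I$ and, for some constant $e_0>0$,
\[
\|\e\|_{H^{\sigma_1}}\le1\quad\text{and}\quad m\le e_0\lambda^2\le1\quad\text{on }I.
\]
\end{definition}

This notion is invariant under scaling and time reversal. \emph{From now until the end of Section \ref{SS:harnack}, $I$ is admissible, the solution is rescaled so that $e_0=1$, and $m\le\delta$ on $I$ for a small $\delta>0$.} Differentiating the orthogonality conditions, and using $\int|\e|^3\le\|\e\|\|\e\|_{L^4}^2\lesssim\|\e\|$, we find
\begin{equation}\label{param}
|a|+|p|\lesssim m^{1/2}.
\end{equation}
The identities below are computed for smooth solutions. They extend to $H^1$ solutions by Lemma \ref{local}(i), keeping the functions $\lambda$ and $x$ fixed in the approximation.

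\subsection{Almost monotonicity of the mass}
Let
\[
R=|\log\delta|^2,\qquad\gamma=e^{-R^{1/4}}.
\]
As $\delta\to0$, every power of $R$ is $o(\gamma^{-1})$, and every power of $\gamma^{-1}$ is $o(\delta^{-1})$. We write $\delta^\infty$ for a term which, for each fixed $k$, is at most $\delta^k$ in absolute value once $\delta$ is small. An example is $e^{-cR}$ times a fixed power of $\delta^{-1}$.

Set $\psi(z)=\frac2\pi\arctan e^{z/4}$ and $\psi_\pm(y_1)=\psi(y_1\mp R)$. Then $0<\psi'\le\frac14\psi$, $|\psi''|\le\frac14\psi'$ and $|\psi'''|\le\frac1{16}\psi'$. Let $\chi(y_1)\in[0,1]$ be equal to $1$ for $|y_1|\le R$ and to $0$ for $|y_1|\ge R+1$, with derivatives bounded uniformly in $R$. Define
\[
\cD_\pm=\int(|\nabla\e|^2+\e^2)\psi_\pm',\qquad\cD=\cD_++\cD_-,\qquad\cN=\int_{|y_1|\le R+1}(|\nabla\e|^2+\e^2).
\]
Note that $\cD$ controls the squared $H^1$ norm of $\e$ on the strips $R\le|y_1|\le R+1$.

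Summing the Gagliardo-Nirenberg inequalities over unit strips gives, for any weight $W(y_1)>0$ with $|W'|\le W$,
\begin{equation}\label{GN}
\int|f|^jW\lesssim\|f\|^{j-2}\int(|\nabla f|^2+f^2)W,\qquad j=3,4,
\end{equation}
and also
\begin{equation}\label{GN2}
\int_{|y_1|\le R+1}|\e|^j\lesssim m\,\cN^{(j-2)/2},\qquad j=3,4,6.
\end{equation}
We denote by $\cR$ any function of $s$ such that
\[
|\cR|\lesssim R^{-1}(m+\cN)+\gamma^{-C}\cD+\delta^\infty.
\]
This includes all terms bounded by
\[
\gamma R^C(m+\cN),\qquad\gamma^{-C}\delta^{1/2}(m+\cN)\qquad\text{or}\qquad\gamma^{-C}\cD^{1/2}(m+\cN)^{1/2}.
\]

The following lemma is a form of Kato's identity \cite{Kato}, used as in \cite{FHRY,MMduke}.

\begin{lemma}\label{mono}
For $[s',s'']\subset I$,
\begin{align}
\int\e^2(s'')\psi_++\int_{s'}^{s''}\cD_+\,\dd s&\lesssim m(s')+(1+s''-s')\delta^\infty,\label{right}\\
\int_{s'}^{s''}\cD\,\dd s&\lesssim\sup_{[s',s'']}m+(1+s''-s')\delta^\infty,\label{both}\\
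\int_{s'}^{s''}\cN\,\dd s&\lesssim\int_{s'}^{s''}m\,\dd s+\gamma^{-C}\sup_{[s',s'']}m+(1+s''-s')\delta^\infty.\label{kato}
\end{align}
Moreover, the functional $\cP_1=\frac12\int y_1\chi\e^2$ satisfies
\begin{equation}\label{P1}
\begin{aligned}
(\cP_1)_s={}&-\frac12\int_{|y_1|\le R}\left(3(\partial_1\e)^2+(\partial_2\e)^2+\e^2\right)+\int\Big(\frac32Q^2-3y_1Q\partial_1Q\Big)\e^2\\
&+a(\e,\chi y_1\Lambda Q)+p\cdot(\e,\chi y_1\nabla Q)+\cR.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. The fluxes.} Integrating by parts,
\[
\frac{\dd}{\dd s}\int w^2\psi_\pm=-\int\Big(3(\partial_1w)^2+(\partial_2w)^2+(1+p_1+ay_1)w^2-\frac32w^4\Big)\psi'_\pm+\int w^2\psi_\pm'''.
\]
By \eqref{param}, $|p_1+ay_1|\lesssim R\delta^{1/2}$ for $|y_1|\le2R$, while $|y_1|\psi'_\pm=\delta^\infty$ for $|y_1|\ge2R$. The contributions of $Q$ are $\delta^\infty$, and $\int\e^4\psi'_\pm\lesssim\delta\cD_\pm$ by \eqref{GN}. Therefore
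\[
\frac{\dd}{\dd s}\int w^2\psi_\pm\le-\frac18\cD_\pm+\delta^\infty.
\]
Now $\int w^2\psi_+=\int\e^2\psi_++\delta^\infty$ and $\int w^2\psi_-=M(\phi)+O(m)+\delta^\infty$. This proves \eqref{right} and \eqref{both}.

\emph{Step 2. Local smoothing.} Let $\varphi=y_1\chi$. By \eqref{eqe},
\begin{align*}
(\cP_1)_s={}&-\frac12\int\varphi'\left(3(\partial_1\e)^2+(\partial_2\e)^2+(1-3Q^2)\e^2\right)+\int\Big(\frac12\varphi'''-3\varphi Q\partial_1Q\Big)\e^2\\
&+a(\e,\varphi\Lambda Q)+p\cdot(\e,\varphi\nabla Q)-\frac12\int(p_1+ay_1)\varphi'\e^2\\
&+\int(2\varphi'Q-\varphi\partial_1Q)\e^3+\frac34\int\varphi'\e^4.
\end{align*}
In the first line, the region $|y_1|\ge R$ contributes $O(R\cD)$. The last three integrals are $O(R^2\delta^{1/2}(m+\cN))$ by \eqref{param} and \eqref{GN2}. This gives \eqref{P1}. In particular, $(\cP_1)_s\le-\frac14\cN+Cm+C\gamma^{-C}\cD+\delta^\infty$. Since $|\cP_1|\le Rm$, \eqref{kato} follows from \eqref{both}.
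\end{proof}

\section{Virial and energy functionals}
\subsection{The virial estimate}
We write $\mu_-=\max(-\mu,0)$.

\begin{proposition}\label{virial}
For $[s',s'']\subset I$,
\[
\int_{s'}^{s''}m\,\dd s\lesssim\Big|\log\frac{\lambda(s'')}{\lambda(s')}\Big|+\int_{s'}^{s''}\cD_+^{1/2}\dd s+\delta^{1/4}+(s''-s')(\mu_-+\delta^\infty).
\]
\end{proposition}

\begin{proof}
\emph{Step 1. Linear functionals.} Let $\rho=\int_{-\infty}^{y_1}\partial_2Q$ and
\[
\rho_0=\int_{-\infty}^{y_1}\Lambda Q=y_1Q+y_2\rho,\qquad\rho_1=\rho_0+\Lambda_2F,\qquad\rho_2=\rho+\Lambda_2G'.
\]
These functions and their derivatives decay exponentially in $y_2$, uniformly in $y_1$. The function $\rho_0$ also decays exponentially as $y_1\to-\infty$. Since $\Lambda_2$ is skew-symmetric,
\[
(\Lambda Q,\rho_0)=(\Lambda Q,\rho_1)=\tfrac12\|F\|^2,\qquad(\partial_2Q,\rho_2)=\tfrac12\|G'\|^2.
\]
All other products of $\Lambda Q$, $\partial_1Q$, $\partial_2Q$ with $\rho_0,\rho_1,\rho_2$ vanish, either by parity in $y_2$ or because $(Q,\Lambda Q)=0$.

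Set $J_i=(\e,\chi\rho_i)$, so that $|J_i|\lesssim(Rm)^{1/2}$. By \eqref{eqe},
\begin{align*}
(J_i)_s={}&-(\cL\e-3Q\e^2-\e^3,\chi\partial_1\rho_i+\chi'\rho_i)+(a\Lambda Q+p\cdot\nabla Q,\chi\rho_i)\\
&-a(\e,\Lambda(\chi\rho_i))-p\cdot(\e,\nabla(\chi\rho_i)).
\end{align*}
We have $(\cL\e,\partial_2Q)=0$ and, by \eqref{mass}, $(\cL\e,\Lambda Q)=\|\e\|^2+\mu$. The term $(\cL\e,\chi'\rho_i)$ is $O(\cD^{1/2})$, and it is $O(\cD_+^{1/2})+\delta^\infty$ for $i=0$. Using \eqref{param} and \eqref{GN2}, we obtain
\begin{equation}\label{J0}
\begin{aligned}
(J_0)_s={}&\tfrac12\|F\|^2a-\mu-\|\e\|^2+3\int Q\,\Lambda Q\,\e^2\\
&-a(\e,\chi\Lambda\rho_0)-p_1(\e,\chi\Lambda Q)-p_2(\e,\chi\partial_2\rho_0)+O(\cD_+^{1/2})+\cR.
\end{aligned}
\end{equation}
In the same way, $(J_1)_s-\frac12\|F\|^2a$ and $(J_2)_s-\frac12\|G'\|^2p_2$ are $O(R^C(m+\cN)+\cD^{1/2})+\delta^\infty$. Multiplying by $J_1$ and $J_2$ respectively,
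\begin{equation}\label{J12}
(J_1^2)_s=\|F\|^2aJ_1+\cR,\qquad(J_2^2)_s=\|G'\|^2p_2J_2+\cR.
\end{equation}

\emph{Step 2. The transverse functional.} Choose $\zeta\in C_c^\infty(\R)$ with $\zeta(y_2)=y_2$ for $|y_2|\le R$, supported in $|y_2|\le2R^2$, and such that
\[
|\zeta|\lesssim R,\qquad-CR^{-1}\le\zeta'\le C,\qquad|\zeta''|+|\zeta'''|\lesssim R^{-1}.
\]
One may take $\zeta=R\zeta_0(y_2/R)\zeta_1(y_2/R^2)$, with $\zeta_1$ a cut-off and $\zeta_0$ nondecreasing, equal to the identity on $[-1,1]$ and constant on each side of $[-2,2]$. Let $S$ be the convolution in $y_2$ with $\gamma^{-1}\eta(y_2/\gamma)$, and set
\[
\Lambda_\zeta=\zeta\partial_2+\tfrac12\zeta',\qquad\partial_1^{-1}h=\frac12\int_\R\operatorname{sgn}(y_1-z)h(z,y_2)\,\dd z.
\]
Define
\[
f=\chi S\e,\qquad\cP_2=\tfrac12(\partial_1^{-1}f,\Lambda_\zeta f).
\]
The function $\Lambda_\zeta f$ is supported in the box $\mathcal B=\{|y_1|\le R+1,\ |y_2|\le2R^2\}$, and
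\begin{equation}\label{Lf}
\|\Lambda_\zeta f\|\lesssim R\min(\cN^{1/2},\gamma^{-1}m^{1/2}).
\end{equation}
For $h$ supported in $|y_1|\le R+1$, we have $\partial_1^{-1}\partial_1h=h$ and $\|\partial_1^{-1}h\|_{L^2(\mathcal B)}\lesssim R\|h\|_{L^2(\mathcal B)}$. In particular, $|\cP_2|\lesssim\gamma^{-C}m$. The operators $\partial_1^{-1}$ and $\Lambda_\zeta$ commute and are skew-symmetric, so
\[
(\cP_2)_s=(\partial_1^{-1}\chi S\e_s,\Lambda_\zeta f).
\]
We insert the terms of \eqref{eqe} one at a time.

For the linear term, $\partial_1^{-1}\chi S\partial_1\cL\e=(1-\Delta)f-3\chi S(Q^2\e)+h$, where
\[
h=3\chi'S\partial_1\e+\chi''S\e-\partial_1^{-1}\left(\chi''S\partial_1\e+\chi'S(\e-\partial_2^2\e-3Q^2\e)\right).
\]
Since $\|h\|_{L^2(\mathcal B)}\lesssim\gamma^{-C}\cD^{1/2}$, we have $(h,\Lambda_\zeta f)=\cR$. Next,
\[
((1-\Delta)f,\Lambda_\zeta f)=\int\zeta'(\partial_2f)^2-\frac14\int\zeta'''f^2=\int\zeta'(\partial_2f)^2+\cR.
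\]
From $\|[S,Q^2]\e\|\lesssim\gamma m^{1/2}$, $\|\chi(S\e-\e)\|\lesssim\gamma\cN^{1/2}$ and \eqref{Lf}, we get
\[
-3(\chi S(Q^2\e),\Lambda_\zeta f)=3\int\zeta Q\partial_2Q\,f^2+\cR=3\int y_2Q\partial_2Q\,\e^2+\cR.
\]

For the nonlinear term $n=3Q\e^2+\e^3$, we write $\partial_1^{-1}\chi S\partial_1n=\chi Sn-\partial_1^{-1}(\chi'Sn)$. By \eqref{GN2}, its norm in $L^2(\mathcal B)$ is $O(Rm^{1/2}(\cN^{1/2}+\cN))$. By the second bound in \eqref{Lf}, it contributes $\cR$. The same is true of $a\Lambda\e+p\cdot\nabla\e$, since $\|\chi S(a\Lambda\e+p\cdot\nabla\e)\|_{L^2(\mathcal B)}\lesssim R^2m^{1/2}\cN^{1/2}$.

Finally, for $Z\in\{\Lambda Q,\partial_1Q,\partial_2Q\}$, the smoothness and decay of $Z$ give
\[
(\partial_1^{-1}\chi SZ,\Lambda_\zeta f)=-(\e,\chi\Lambda_2\partial_1^{-1}Z)+O(\gamma R^Cm^{1/2}).
\]
Altogether,
\begin{equation}\label{P2}
\begin{aligned}
(\cP_2)_s={}&\int\zeta'(\partial_2f)^2+3\int y_2Q\partial_2Q\,\e^2-a(\e,\chi\Lambda_2\partial_1^{-1}\Lambda Q)\\
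&-p_1(\e,\chi\Lambda_2Q)-p_2(\e,\chi\Lambda_2\partial_1^{-1}\partial_2Q)+\cR.
\end{aligned}
\end{equation}

\emph{Step 3. Cancellations.} We add \eqref{J0} and \eqref{P1}, and subtract \eqref{P2}. The potential terms combine into
\[
3Q\Lambda Q+\tfrac32Q^2-3y_1Q\partial_1Q-3y_2Q\partial_2Q=\tfrac92Q^2.
\]
We have $\partial_1^{-1}\Lambda Q=\rho_0-\frac12F$, $\partial_1^{-1}\partial_2Q=\rho-\frac12G'$ and $\rho_0=y_1Q+y_2\rho$. Hence the functions paired with $a\chi\e$, $p_1\chi\e$ and $p_2\chi\e$ are, respectively,
\begin{align*}
-\Lambda\rho_0+y_1\Lambda Q+\Lambda_2\partial_1^{-1}\Lambda Q&=-\tfrac12\rho_1,\\
-\Lambda Q+y_1\partial_1Q+\Lambda_2Q&=-\tfrac12Q,\\
-\partial_2\rho_0+y_1\partial_2Q+\Lambda_2\partial_1^{-1}\partial_2Q&=-\tfrac12\rho_2.
\end{align*}
By \eqref{mass}, $p_1(\e,\chi Q)=\cR$. The other two terms are $-\frac12aJ_1$ and $-\frac12p_2J_2$, which are time derivatives up to $\cR$ by \eqref{J12}. Therefore the functional
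\[
\mathcal V=J_0+\cP_1-\cP_2+\frac{J_1^2}{2\|F\|^2}+\frac{J_2^2}{2\|G'\|^2}
\]
satisfies $|\mathcal V|\lesssim\gamma^{-C}\delta^{1/2}$ and
\begin{equation}\label{V}
\mathcal V_s=\tfrac12\|F\|^2a-\mathcal Q+O(\cD_+^{1/2})+\cR,
\end{equation}
where
\[
\mathcal Q=\mu+\|\e\|^2+\frac12\int_{|y_1|\le R}\left(3(\partial_1\e)^2+(\partial_2\e)^2+\e^2\right)+\int\zeta'(\partial_2f)^2-\frac92\int Q^2\e^2.
\]

\emph{Step 4. Conclusion.} The operator $S$ is a contraction of $L^2_{y_2}$. On $\Omega$ we have $\zeta'=\chi=1$, and elsewhere $\zeta'\ge-CR^{-1}$. Moreover, $\int Q^2\e^2=\int Q^2(S\e)^2+\cR$ and $\Pi(S\e)\lesssim\gamma^2m$. Hence, by \eqref{coerloc},
\begin{align*}
\mathcal Q&\ge\mu+\|\e\|^2-\int_\Omega(S\e)^2+\frac32\Big(\int_\Omega\big(|\nabla S\e|^2+(S\e)^2\big)-3\int Q^2(S\e)^2\Big)+\cR\\
&\ge\mu+c\|\e\|^2+\cR\ \ge\ cm-2\mu_-+\cR.
\end{align*}
We integrate \eqref{V} over $[s',s'']$. By \eqref{both} and \eqref{kato},
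\[
\int_{s'}^{s''}|\cR|\,\dd s\lesssim R^{-1}\int_{s'}^{s''}m\,\dd s+\gamma^{-C}\delta+(1+s''-s')\delta^\infty.
\]
The first term is absorbed by the left-hand side, and the proposition follows.
\end{proof}

\begin{corollary}\label{length}
Let $A\ge1$, and let $\delta$ be small depending on $A$. If $\delta^A\le m\le\delta$ on $I$ and $\mu\ge-\delta^{A+1}$, then the length of $I$ in the variable $s$ is at most $\delta^{-2A}$.
\end{corollary}

\begin{proof}
Otherwise, apply Proposition \ref{virial} on a subinterval of length $\delta^{-2A}$. We have $\delta^{A/2}\le\lambda\le1$, and $\int\cD_+^{1/2}\dd s\lesssim\delta^{-A+1/2}$ by \eqref{right} and the Cauchy-Schwarz inequality. This gives $\delta^{-A}\lesssim A|\log\delta|+\delta^{-A+1/2}$, which is false for small $\delta$.
\end{proof}

\subsection{Decay of the localized energy}
In this subsection, $A\ge1$ is fixed and $\delta$ is small depending on $A$. The implied constants do not depend on $A$. We assume that $I=[s_1,s_2]$ and
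\begin{equation}\label{H}
\begin{gathered}
\delta^A\le m\le\delta\ \text{ on }I,\qquad s_2-s_1\le\delta^{-2A},\\
|\mu|+\sup_I\int\e^2\psi_++\int_I\cD_+\,\dd s\lesssim\delta^{500A}.
\end{gathered}
\end{equation}
In particular, $\delta^{A/2}\le\lambda\le1$. Let $N=\delta^{-200A}$ and $v=P_N\phi$. In the rescaled variables, $v$ becomes $V=P_{N\lambda}w$. Set $\te=V-Q$. Since $\|\e\|_{H^{\sigma_1}}\le1$,
\begin{equation}\label{close}
\|\te-\e\|+\|\te-P_{N\lambda}\e\|_{H^1}\lesssim\delta^{100A},\qquad\|\te\|_{L^4}\lesssim\delta^{1/5},\qquad\|\nabla V\|\lesssim N.
\end{equation}
We define the localized energy and its flux by
\[
\cE=\frac1{\lambda^2}\int\Big(\frac12|\nabla V|^2-\frac14V^4\Big)\psi_-,\qquad\Phi=\int|\nabla V|^2\psi_-'.
\]

\begin{lemma}\label{energy}
Assume \eqref{H}.
\begin{enumerate}
\item \emph{Bound and coercivity.} On $I$, we have $m\lesssim\lambda^2\cE\lesssim m+\cN+\cD_-$.
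\item \emph{Monotonicity.} For $[s',s'']\subset I$,
\[
\log\frac{\cE(s'')}{\cE(s')}+\frac14\int_{s'}^{s''}\frac{\Phi}{\lambda^2\cE}\,\dd s\lesssim\delta.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Proof of (i). Let $\mathcal H=m+\int|\nabla\te|^2\psi_-$. We expand $\cE$ around $Q$ and use $E(Q)=0$. The linear term in $2\lambda^2\cE$ is $-2(Q,\te)+\delta^\infty$. By \eqref{mass}, \eqref{H} and \eqref{close}, it equals $\|\te\|^2+O(\delta^{100A})$, and the same is true of $m$. The cubic and quartic terms are controlled by \eqref{GN}. Since $m\ge\delta^A$, we find
\[
2\lambda^2\cE=\|\te\|^2+\int|\nabla\te|^2\psi_--3\int Q^2\te^2+O(\delta^{1/2}\mathcal H).
\]
On $\Omega$ we have $\psi_-=1+\delta^\infty$, and $\Pi(\te)\lesssim\delta^{200A}$. By \eqref{coerloc}, the right-hand side is at least $cm-CR^{-2}\mathcal H$. It is also at least $\frac12\mathcal H-Cm$. A convex combination of the two bounds shows that $\lambda^2\cE\sim\mathcal H$.

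It remains to bound $\mathcal H$. The kernel of $P_{N\lambda}$ is supported in the unit ball, and $\psi_-\lesssim\psi_-'$ for $y_1\le-R$. In the region $y_1\le R$ we let the gradient fall on $\e$, and in the region $y_1\ge R$ on the kernel. This gives
\[
\int|\nabla P_{N\lambda}\e|^2\psi_-\lesssim\cN+\cD_-+N^2\int\e^2\psi_+.
\]
The last term is $O(\delta^{100A})$ by \eqref{H}, and (i) follows.

Proof of (ii). Let $\Psi(t,x)=\psi_-((x_1-x_1(t))/\lambda(t))$, so that $\cE=\int(\frac12|\nabla v|^2-\frac14v^4)\Psi\,\dd x$. We differentiate, use the equation of $v$ from Lemma \ref{local}, and return to the variable $y$:
\begin{align*}
\lambda^2\cE_s={}&-\int(1+p_1+ay_1)\Big(\frac12|\nabla V|^2-\frac14V^4\Big)\psi_-'-\frac12\int(\Delta V+V^3)^2\psi_-'\\
&-\int|\nabla\partial_1V|^2\psi_-'+\frac12\int(\partial_1V)^2\psi_-'''+3\int V^2(\partial_1V)^2\psi_-'+\lambda^2\mathcal G,
\end{align*}
where
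\[
\mathcal G=\lambda^3\int\partial_1g\left((\Delta v+v^3)\Psi+\partial_1v\,\partial_1\Psi\right)\dd x.
\]
The factor $p_1+ay_1$ is treated as in Lemma \ref{mono}; the region $|y_1|\ge2R$ contributes $\delta^\infty$ by \eqref{close}. By \eqref{GN}, \eqref{close} and the embedding $H^1\subset L^4$,
\begin{gather*}
\int V^4\psi'_-\lesssim m(\Phi+\cD_-)+\delta^{100A},\\
\int V^2(\partial_1V)^2\psi_-'\lesssim\delta^{2/5}\Big(\int|\nabla\partial_1V|^2\psi'_-+\Phi\Big)+\delta^\infty.
\end{gather*}
Consequently,
\begin{equation}\label{dE}
\lambda^2\cE_s+\tfrac14\Phi\le Cm\cD_-+C\delta^{100A}+\lambda^2|\mathcal G|.
\end{equation}

In the variable $t$, the interval has length at most $\delta^{-2A}$. On it, $\|\phi\|_{H^{\sigma_1}}+|\partial_1\Psi|\lesssim\delta^{-A/2}$. So \eqref{almost} gives
\[
\int_I|\mathcal G|\,\dd s\lesssim\delta^{-A/2}N^{-1/20}\delta^{-2A}\delta^{-5A}\le\delta^{2A}.
\]
We divide \eqref{dE} by $\lambda^2\cE$ and integrate. By (i), $\cE\ge\lambda^2\cE\gtrsim m\ge\delta^A$. By \eqref{both}, $\int_I\cD_-\,\dd s\lesssim\delta$. This proves (ii).
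\end{proof}

The next proposition is where the second space dimension matters.

\begin{proposition}\label{decay}
There is $\nu\in(0,1)$, independent of $A$, such that under \eqref{H}, for all $\bar s\in I$,
\[
\cE(s_2)\lesssim\cE(\bar s)\min\Big(1,\Big(\frac{\lambda(\bar s)}{\lambda(s_2)}\Big)^\nu\Big).
\]
\end{proposition}

\begin{proof}
Call $[s',s'']\subset I$ a \emph{doubling interval} if $\lambda(s')\le\lambda\le\lambda(s'')=2\lambda(s')$ on it.

\emph{Step 1. Lower bound on the flux.} We claim that on a doubling interval,
\begin{equation}\label{flux}
\int_{s'}^{s''}\Phi^{1/2}\dd s\gtrsim1.
\end{equation}
Let $\lambda_*=\lambda(s')$ and
\[
\Xi=-\frac1{\lambda_*}\int\phi(t,x)\,\chi\Big(\frac{x_1-x_1(t)}{\lambda(t)}\Big)G''\Big(\frac{x_2-x_2(s')}{\lambda_*}\Big)\dd x.
\]
In the rescaled variables, $\Xi=-\int w\chi\,\partial_2\Theta\,\dd y$, where
\[
\Theta(s,y_2)=G'\Big(\frac{\lambda(s)y_2+x_2(s)-x_2(s')}{\lambda_*}\Big).
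\]
Thus $\Xi=\int_\R G'\Theta\,\dd y_2+O((R\delta)^{1/2})$. At $s'$ this integral equals $\|G'\|^2$. At $s''$ it is at most $2^{-1/2}\|G'\|^2$ by the Cauchy-Schwarz inequality, whatever the displacement in $x_2$. Hence $\Xi(s')-\Xi(s'')\gtrsim1$.

On the other hand, \eqref{ZK} is in divergence form with respect to $x_1$. So $\Xi_s$ involves only the two strips where $\chi'\ne0$:
\[
\Xi_s=-\int w\,\partial_2\omega-\int w^3\chi'\partial_2\Theta,\qquad\omega=(\Delta-1-p_1-ay_1)(\chi'\Theta).
\]
The function $\omega$ is supported in these strips and is bounded in $H^1$. In the first integral, the right strip contributes $O(\cD_+^{1/2})+\delta^\infty$. On the left strip we replace $w$ by $V$, at a cost $O(\delta^{100A})$, and integrate by parts in $y_2$; the result is $O(\Phi^{1/2})$. The second integral is $O(\delta^{1/2}\cD)+\delta^\infty$ by \eqref{GN}. Therefore
\[
|\Xi_s|\lesssim\Phi^{1/2}+\cD_+^{1/2}+\delta^{1/2}\cD+\delta^{100A}.
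\]
By \eqref{H} and \eqref{both}, the last three terms have integral $O(\delta)$ over $I$. This proves \eqref{flux}.

\emph{Step 2. Conclusion.} On a doubling interval, Proposition \ref{virial} and \eqref{H} give $\int m\,\dd s\lesssim1$. By Lemma \ref{energy}(i) and Lemma \ref{mono}, $\int\lambda^2\cE\,\dd s\lesssim1$. Then \eqref{flux} and the Cauchy-Schwarz inequality yield
\[
\int_{s'}^{s''}\frac{\Phi}{\lambda^2\cE}\,\dd s\ge\Big(\int_{s'}^{s''}\Phi^{1/2}\dd s\Big)^2\Big/\int_{s'}^{s''}\lambda^2\cE\,\dd s\ge c.
\]
If $\lambda(s_2)\ge2^k\lambda(\bar s)$ for an integer $k\ge1$, then $[\bar s,s_2]$ contains $k$ doubling intervals with disjoint interiors. The $j$-th one ends at the first time after $\bar s$ when $\lambda=2^j\lambda(\bar s)$, and starts at the last earlier time when $\lambda=2^{j-1}\lambda(\bar s)$. By Lemma \ref{energy}(ii), $\cE(s_2)\lesssim e^{-ck/4}\cE(\bar s)$. The same lemma gives $\cE(s_2)\lesssim\cE(\bar s)$ in all cases.
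\end{proof}

\section{End of the proofs of Theorems \ref{thm1} and \ref{thm2}}
\subsection{Main property of concentrated solutions}\label{SS:harnack}

\begin{proposition}\label{harnack}
There exist $B_*\ge2$ and $\delta_*>0$ such that, on any admissible interval $I$ with $\sup_Im\le\delta_*$,
\[
\inf_Im\ge\big(\sup_Im\big)^{B_*}.
\]
\end{proposition}

\begin{proof}
Let $A=4/\nu$, $B=500A$ and $B_*=B+1$. We may assume that $I$ is compact and that $\delta=\max_Im=m(s_2)>0$. Suppose that $m<\delta^{B_*}$ at some point of $I$. After a time reversal, this point precedes $s_2$. Note that $|\mu|\le\delta^{B+1}$.

\emph{Step 1. Verification of \eqref{H}.} Let $s_0<s_1$ be the last times before $s_2$ at which $m=\delta^B$ and $m=\delta^A$, respectively. Corollary \ref{length} gives $s_2-s_0\le\delta^{-2B}$ and $s_2-s_1\le\delta^{-2A}$. By \eqref{right}, applied from $s_0$,
\[
\sup_{[s_0,s_2]}\int\e^2\psi_++\int_{s_0}^{s_2}\cD_+\,\dd s\lesssim\delta^B.
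\]
Hence \eqref{H} holds on $[s_1,s_2]$.

\emph{Step 2. A time with small energy.} By \eqref{mass}, $m_s=-2(\e_s,Q)$. Since $\cL\partial_1Q=0$ and $Q$ is orthogonal to $\Lambda Q$ and $\nabla Q$, we deduce from \eqref{eqe}, \eqref{param} and \eqref{GN2} that $|m_s|\lesssim m(1+\cN^{1/2})$ on $[s_1,s_2]$. By \eqref{kato}, the integral of $\cN$ over an interval of length at most $1$ is at most $1$. It follows that $s_1+1<s_2$ and that $m\sim\delta^A$ on $[s_1,s_1+1]$. By Lemma \ref{energy}(i) and Lemma \ref{mono}, there is $\bar s\in[s_1,s_1+1]$ such that
\[
\lambda^2(\bar s)\cE(\bar s)\lesssim\gamma^{-C}\delta^A.
\]

\emph{Step 3. Conclusion.} Let $r=\lambda(s_2)/\lambda(\bar s)$, so that $r\le\delta^{-A/2}$. By Lemma \ref{energy}(i) and Proposition \ref{decay},
\[
\delta=m(s_2)\lesssim\lambda^2(s_2)\cE(s_2)\lesssim\gamma^{-C}\delta^Ar^{2-\nu}\le\gamma^{-C}\delta^{A\nu/2}=\gamma^{-C}\delta^2.
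\]
This is impossible if $\delta_*$ is small enough.
\end{proof}

We decrease $\delta_*$ so that Corollary \ref{length} applies for $\delta\le\delta_*$ with $A=B_*$ and with $A=B_*+1$. From now on we drop the normalization $e_0=1$. The quantities $m$, $a$ and $s$ are unaffected by scaling.

\subsection{End of the proofs}\label{SS:end}

\begin{proof}[Proof of Theorem \ref{thm1}]
Set $\sigma_0=1-(2400B_*)^{-1}$; in particular $\sigma_0\ge\sigma_1+\frac1{40}$. By scaling and time reversal, it suffices to prove the following claim. If $T$ is larger than a universal constant and
\[
L=T^{5B_*},\qquad\|\phi_0\|_{\dot H^\sigma}\le1,\qquad M(\phi_0)\le M(Q)+L^{-2},
\]
then the solution exists on $[0,T]$ and $\|\phi(t)\|_{H^\sigma}\lesssim L^8$ there. The theorem follows, for $K$ large, on applying the claim to the rescaled solution with $K+\Gamma T$ in place of $T$.

The operators $P_n$ do not increase the mass or the $\dot H^\sigma$ norm. By Lemma \ref{local}(i), we may therefore assume that $\phi_0\in H^1$.

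\emph{Step 1. Almost conservation of the energy.} Let $N=L^{240}$ and $v=P_N\phi$. By the choice of $\sigma_0$,
\[
\|\nabla v(0)\|^2\lesssim N^{2(1-\sigma)}\le T,\qquad\|(1-P_N)\phi_0\|_{H^{\sigma_1}}\lesssim N^{-1/40}=L^{-6}.
\]
Let $[0,t_*]\subset[0,T]$ be the largest interval on which $\phi$ exists and
\[
\|\nabla v\|\le L,\qquad\|\phi-v\|_{H^{\sigma_1}}\le1.
\]
On it $\|\phi\|_{H^{\sigma_1}}\lesssim L$, so it is indeed closed, by Lemma \ref{local}(i). From \eqref{smooth},
\begin{equation}\label{boot}
\|\phi(t)\|_{H^\sigma}\lesssim L^8,\qquad\|\phi-v\|_{H^{\sigma_1}}\lesssim L^{-6}+N^{-1/20}L^8\lesssim L^{-4}.
\end{equation}
Since $\frac{\dd}{\dd t}E(v)=\int\partial_1g\,(\Delta v+v^3)$, \eqref{almost} gives
\[
E(v(t))\le E(v(0))+CN^{-1/20}TL^{10}\le CT\qquad\text{on }[0,t_*].
\]
If $t_*=T$, the claim is proved. Otherwise, \eqref{boot} forces $\|\nabla v(t_*)\|=L$, and we seek a contradiction.

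\emph{Step 2. An admissible interval.} Let $t_1<t_*$ be the last time at which $\|\nabla v\|=T$. On $I=[t_1,t_*]$, the quantity $\ell=\|\nabla v\|^{-1}$ lies in $[L^{-1},T^{-1}]$. Also $M(v)\le M(\phi)\le M(Q)+L^{-2}$. So Lemma \ref{varia} applies to $v(t)$ with $\beta=C\ell^2T\lesssim T^{-1}$.

Rescaling by a factor $\bar\lambda\le1$ does not increase the $H^{\sigma_1}$ norm of $\phi-v$. By \eqref{boot} and Lemma \ref{modul}, $\phi$ or $-\phi$ has a decomposition \eqref{decomp} on $I$ with
\[
\lambda\sim\ell,\qquad m+\|\e\|_{H^{\sigma_1}}^2\lesssim\lambda^2T\lesssim T^{-1}.
\]
Thus $I$ is admissible with $e_0=CT$, and $\sup_Im\le\delta_*$.

\emph{Step 3. Conclusion.} We have $m(t_*)\lesssim TL^{-2}=T^{1-10B_*}$. Proposition \ref{harnack} gives $m\lesssim T^{-9}$ on $I$. By \eqref{param},
\[
\Big|\frac{\dd}{\dd t}\lambda^3\Big|=3|a|\lesssim T^{-9/2}.
\]
Since $\lambda(t_1)\sim T^{-1}$ and $\lambda(t_*)\sim L^{-1}$, we obtain
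\[
T^{-3}\lesssim\lambda^3(t_1)-\lambda^3(t_*)\lesssim T^{-7/2},
\]
which is false for large $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The solution is global by Theorem \ref{thm1}, and $E=E(\phi)\ge0$. If $E=0$, then $\phi$ is zero or a soliton, by Lemma \ref{varia} with $\beta=0$. Assume that $E>0$.

Let $I$ be an interval on which $\|\nabla\phi\|^2\ge C_*E$. By Lemmas \ref{varia} and \ref{modul}, $\phi$ or $-\phi$ has a decomposition on $I$ with
\[
m+\|\e\|_{H^1}^2\lesssim\lambda^2E\lesssim C_*^{-1}.
\]
For $C_*$ large, $I$ is admissible and $\delta=\sup_Im\le\delta_*$. Moreover $\delta>0$, because $E\ne0$. Proposition \ref{harnack} gives $m\ge\delta^{B_*}$ on $I$. As $\mu\ge0$, Corollary \ref{length} shows that $I$ has finite length in the variable $s$. Since $\lambda\lesssim E^{-1/2}$, it also has finite length in the variable $t$. Hence $I$ cannot be a half-line, which proves the theorem.
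\end{proof}

\begin{proof}[Proof of Remark \ref{rem:sharp}]
Let $\phi_0=(1-\alpha)Q$ with $\alpha>0$ small, so that $E\sim\mu\sim\alpha$. By the previous proof, there is a first time $t_\alpha>0$ at which $\|\nabla\phi\|^2=C_*E$, and $[0,t_\alpha]$ is admissible. We have $m(0)\sim\alpha$. On $[0,t_\alpha]$, Proposition \ref{harnack} gives $m\le\delta:=m(0)^{1/B_*}$, while $m\ge\mu\ge\delta^{B_*+1}$.

By Corollary \ref{length}, this interval has length at most $\delta^{-2B_*-2}\lesssim\alpha^{-3}$ in the variable $s$. Since $\lambda\lesssim\alpha^{-1/2}$, we get $t_\alpha\lesssim\alpha^{-9/2}$. The solution $\phi(t_\alpha-t,-x_1,x_2)$ has $\Gamma\sim\alpha^{3/2}$, so that $\Gamma t_\alpha\lesssim\alpha^{-3}$. On $[0,t_\alpha]$, its $\dot H^1$ norm grows by a factor comparable to $\alpha^{-1/2}$. Letting $\alpha\to0$ proves the remark.
\end{proof}

\end{document}
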